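\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\F}{{\mathcal F}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Blowup sets for the linear heat equation in $\R^d$:
classification and critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the set of points at which a non-negative solution of the
heat equation in $\R^d$ stays finite at its maximal existence time.
Robinson and Rodr\'{\i}guez-Bernal proved that this `regular set' is
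convex and that every closed convex set occurs. We show that for
$d\le3$ the regular sets are exactly the convex $F_\sigma$ sets, and
that each arises from smooth positive initial data with any prescribed
existence time. In every dimension the same criterion holds among
$G_\delta$ sets, and among sets whose boundary contains no triangle.
The restriction $d\le3$ is sharp: for each $d\ge4$ we construct a
bounded convex $F_\sigma$ set such that every non-negative solution
that stays finite on it also stays finite somewhere else. The same
results hold for the domains of multivariate Laplace transforms.
\end{abstract}

\section{Introduction}

This paper concerns the way in which non-negative solutions of
\begin{equation}\label{heat}
u_t-\Delta u=0,\quad x\in\R^d,\ t>0,\qquad u(\cdot,0)=u_0,
\end{equation}
cease to exist. The initial condition is a non-negative Radon measure,
which may grow quickly at infinity, and the solution is
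\begin{equation}\label{kernel}
u(x,t)=\frac1{(4\pi t)^{d/2}}\int_{\R^d}\e^{-|x-y|^2/4t}\,\dd u_0(y).
\end{equation}

The lifespan of such a solution is
\begin{equation}\label{life}
T(u_0)=\frac1{4\eps_0},\qquad
\eps_0=\inf\Big\{\eps>0:\ \int_{\R^d}\e^{-\eps|y|^2}\,\dd u_0(y)<\infty\Big\}.
\end{equation}
Indeed, Robinson and Rodr\'{\i}guez-Bernal
\cite[Theorems 3.6 and 5.5]{RR} showed that \eqref{kernel} is a
classical solution for $0<t<T(u_0)$ and is infinite everywhere for
$t>T(u_0)$. We assume throughout that $0<T=T(u_0)<\infty$. As
$t^{d/2}u(x,t)$ increases with $t$, the solution has a pointwise limit,
possibly infinite, when $t\uparrow T$. We call
$$
\Reg(u_0)=\{x\in\R^d:\ \lim_{t\uparrow T}u(x,t)<\infty\}
$$
the \emph{regular set}. Its complement is the blowup set.

The central result on blowup in \cite{RR} is that $\Reg(u_0)$ is always
convex, and that every closed convex set is of this form (Lemma 5.6 and
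Proposition 5.13 there). These two statements leave a gap. Some sets
that are not closed, such as open balls, are shown in \cite{RR} to
occur as well, and the problem is to decide which parts of its boundary
a regular set can contain. The sequel \cite{RR2} deals with global
solutions.

The same problem can be posed for exponential families in statistics,
because $\Reg(u_0)$ is the set on which a Laplace transform is finite.
It is classical that such a transform is convex and lower
semicontinuous \cite[Chapter 7]{BN}, so a regular set must be convex
and $F_\sigma$, that is, a countable union of closed sets. We claim no
novelty for this necessary condition, nor for the realisation of open
convex sets. We know of no earlier classification that accounts for the
boundary points in any dimension $d\ge2$.

Our main result is that the answer depends on the dimension:
\begin{quote}
\emph{the regular sets in $\R^d$ are exactly the convex $F_\sigma$ sets
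if $d\le3$, and form a strictly smaller class if $d\ge4$.}
\end{quote}
These are Theorems \ref{three} and \ref{four}. In all dimensions we
realise every convex $F_\sigma$ set that is also $G_\delta$, for
instance every convex semialgebraic set, and every one whose boundary
contains no triangle (Theorem \ref{general}). Thus a solution can stay
finite inside the unit ball and at the rational points of the unit
sphere, and blow up everywhere else. We do not obtain a geometric
description of all regular sets for $d\ge4$.

The closest results in method come from complex analysis. Al-Shutnawi,
Liu and Ma \cite{ALM} proved that the convergence sets in $\mathbb C$
of power series with holomorphic coefficients are the countable unions
of polynomially convex compact sets; see also \cite{CM,MN}. Proposition
\ref{series} below follows their scheme of exhausting the set,
separating with finitely many functions, and taking high powers. The
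hypothesis `$F_\sigma$ and $G_\delta$' has a counterpart in Zeriahi's
work on pluripolar sets \cite{Z}. The exhaustion in \cite{ALM},
however, uses the fact that the hull of two disjoint compact sets in
$\mathbb C$ is the union of their hulls. This is false for convex
hulls, since a bound at two points gives a bound on the segment between
them. Most of our work goes into controlling this effect along the
boundary when $d\le3$, and into exploiting it when $d=4$.

Section \ref{s:exp} relates regular sets to series of exponentials, and
Section \ref{s:cuts} reduces the construction of such a series to a
covering problem. We solve that problem for extreme points and edges in
Section \ref{s:edges}, and deduce the classification in Section
\ref{s:class}. Section \ref{s:four} treats $d\ge4$, and Section
\ref{s:other} records the consequences for Laplace transforms. A
geometric lemma needed in Section \ref{s:four} is proved in Appendix
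\ref{s:app}.

\section{Regular sets and series of exponentials}\label{s:exp}

Monotone convergence in \eqref{kernel} gives
$\lim_{t\uparrow T}u(x,t)=(4\pi T)^{-d/2}\e^{-|x|^2/4T}L(x)$, where
\begin{equation}\label{L}
L(x)=\int_{\R^d}\e^{\langle x,y\rangle/2T}\,\e^{-|y|^2/4T}\,\dd u_0(y).
\end{equation}
Hence $\Reg(u_0)=\{L<\infty\}$. All our obstructions come from the
following observation.

\begin{lemma}\label{necessary}
There are convex functions $f_k\colon\R^d\to[0,\infty)$ with
$L=\sum_{k\ge1}f_k$. In particular $\Reg(u_0)$ is a convex $F_\sigma$
set.
\end{lemma}

\begin{proof}
Let $f_k$ be the integral \eqref{L} restricted to $k-1\le|y|<k$. It is
finite, convex and continuous. So $L$ is convex and lower
semicontinuous, and $\Reg(u_0)$ is the increasing union of the closed
convex sets $\{L\le n\}$.
\end{proof}

This already restricts the statement of \cite[Proposition 5.13]{RR},
which, besides closed convex sets, admits countable intersections of
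open half spaces $\{\langle x,n_j\rangle<c_j\}$ with $|n_j|=1$ and
$\inf c_j>0$.

\begin{example}\label{notFsigma}
If $Q$ is a countable dense subset of the unit circle, then
$\bigcap_{n\in Q}\{x\in\R^2:\langle x,n\rangle<1\}$ is not a regular
set.
\end{example}

Indeed, this set is the closed unit disc with $Q$ removed, which is not
$F_\sigma$ by Baire's theorem. The result of \cite{RR} for closed sets
is unaffected, and we will see that being $F_\sigma$ is exactly the
missing hypothesis.

In the opposite direction it is enough to construct a series of
exponentials. The kernel in the next proof is adapted from
\cite[Example 5.11]{RR}.

\begin{lemma}\label{data}
Let $(\ell_j)$ be a non-empty countable family of affine functions, and
suppose that $D=\{x:\sum_j\e^{\ell_j(x)}<\infty\}$ is non-empty. For
every $T>0$ there is a positive $u_0\in C^\infty(\R^d)$ with $T(u_0)=T$
and $\Reg(u_0)=D$.
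\end{lemma}

\begin{proof}
Write $\ell_j(x)=a_j+\langle x,y_j\rangle/2T$ and set
$$
u_0(y)=\e^{|y|^2/4T}\sum_j\e^{a_j}\kappa(y-y_j),\qquad
\kappa(y)=\exp\big(-(1+|y|^2)^{3/4}\big).
$$
Fix $x_0\in D$. Every derivative of $\kappa$ decays faster than any
exponential, so
$$
\e^{a_j}|\partial^\alpha\kappa(y-y_j)|
\le C_\alpha\,\e^{\ell_j(x_0)}\e^{-\langle x_0,y\rangle/2T}.
$$
The series therefore converges locally uniformly with all its
derivatives. By Tonelli's theorem the integral \eqref{L} equals
$$
\Big(\int_{\R^d}\e^{\langle x,y\rangle/2T}\kappa(y)\,\dd y\Big)
\sum_j\e^{\ell_j(x)},
$$
which is finite exactly on $D$. Its finiteness at $x_0$ gives
$\eps_0\le1/4T$ in \eqref{life}. Any single term of $u_0$ gives
$\eps_0\ge1/4T$, because $\log\kappa(y)=o(|y|^2)$.
\end{proof}

\section{Convex $F_\sigma$ sets: a covering problem}\label{s:cuts}

In this section and the next, $D\subset\R^d$ is a non-empty convex
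$F_\sigma$ set and $C=\overline D$. We fix compact sets
$K_1\subset K_2\subset\cdots$ with union $D$.

We need a few standard facts from convex geometry
\cite[\S\S6, 17, 18]{Rock}. The convex hull of a compact set is
compact, and $D$ contains the relative interior of $C$. A \emph{face}
of $C$ is a convex set $F\subset C$ such that, whenever a point of $F$
is a convex combination with positive weights of points of $C$, all of
those points lie in $F$. A face is the intersection of $C$ with its own
affine hull, and so is closed. Each $x\in C$ lies in the relative
interior of exactly one face $F(x)$, and $\dim F(x)<\dim C$ if $x$ is
in the relative boundary. The point $x$ is \emph{extreme} if
$F(x)=\{x\}$.

If a convex function is made large on a set $E$, it will in general
become large on some part $R$ of $D$ too. We have to arrange that each
point of $D$ is affected only finitely often, and for this we make
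three definitions.
\begin{itemize}
\item A \emph{cut} is a pair $(E,R)$ of subsets of $\R^d$ such that $E$
is compact and $E\cap\conv(D\setminus R)=\emptyset$.
\item A countable family $(R_j)$ is \emph{sparse} if $D$ is a countable
union of compact sets, each of which meets $R_j$ for only finitely many
$j$.
\item A set $X$ is \emph{removable} (for $D$) if, for every compact
$K\subset D$, there are countably many cuts $(E_j,R_j)$ such that the
$E_j$ cover $X$, no $R_j$ meets $K$, and $(R_j)$ is sparse.
\end{itemize}
Finite families are sparse, and a sparse family remains so if its
members are made smaller. It is enough to check removability for
non-empty $K$.

\begin{lemma}\label{sparse}
\begin{itemize}
\item[\rm(i)] If $(R_{n,j})_j$ is sparse for each $n$, and the family
of unions $U_n=\bigcup_jR_{n,j}$ is sparse, then $(R_{n,j})_{n,j}$ is
sparse.
\item[\rm(ii)] Let $Y$ be closed. Suppose that for each $n$ the set
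$K_n\cap Y$, and every compact subset of $K_n\setminus Y$, meets only
finitely many $R_j$. Then $(R_j)$ is sparse.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $H$ be a member of the compact cover associated with $(U_n)$,
so that $H\cap U_n=\emptyset$ for $n>N$, say. Then $H$ is covered by
the countably many sets $H\cap H^1\cap\dots\cap H^N$, where $H^n$ runs
through the cover associated with $(R_{n,j})_j$. Each of these meets
only finitely many $R_{n,j}$.

(ii) Each $K_n\setminus Y$ is a countable union of compact sets.
\end{proof}

\begin{lemma}\label{ideal}
\begin{itemize}
\item[\rm(i)] An $F_\sigma$ set disjoint from $D$ is removable.
\item[\rm(ii)] Subsets and countable unions of removable sets are
removable.
\item[\rm(iii)] Let $F$ be a face of $C$ that meets $D$. If
$F\setminus D$ is removable for $D\cap F$, then it is removable for
$D$.
\end{itemize}
\end{lemma}

\begin{proof}
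(i) If $E$ is compact and disjoint from $D$, then $(E,\emptyset)$ is a
cut.

(ii) The claim about subsets is clear. Given removable sets $X_n$ and a
compact $K\subset D$, choose the cuts for $X_n$ using the compact set
$K\cup K_n$. The union $U_n$ of their second components misses $K_n$,
so $(U_n)$ is sparse and Lemma \ref{sparse}(i) applies.

(iii) Given $K$, take cuts $(E_j,R_j)$ for $D\cap F$ using the compact
set $K\cap F$. As $F$ is a face,
$$
F\cap\conv\big(D\setminus(R_j\cap F)\big)
=\conv\big((D\cap F)\setminus R_j\big),
$$
so $(E_j\cap F,R_j\cap F)$ is a cut for $D$. The sets $R_j\cap F$ miss
$K$. They are sparse for $D$ because they also miss $D\setminus F$,
which is a countable union of compact sets.
\end{proof}

\begin{proposition}\label{series}
If $C\setminus D$ is removable, then for every $T>0$ there is a
positive $u_0\in C^\infty(\R^d)$ with $T(u_0)=T$ and $\Reg(u_0)=D$.
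\end{proposition}

\begin{proof}
By Lemma \ref{ideal}, $\R^d\setminus D$ is removable. For each $n$
choose cuts covering it, using the compact set $K_n$. List all of them,
with repetitions, as $(E_j,R_j)$, $j\ge1$, adding trivial cuts
$(\emptyset,\emptyset)$ if necessary. Every $x\notin D$ lies in $E_j$
for infinitely many $j$, and $(R_j)$ is sparse by Lemma
\ref{sparse}(i). Let $H_1,H_2,\dots$ be the associated compact cover of
$D$, and put
$$
A_j=\conv\bigcup\{H_i:\ i\le j,\ H_i\cap R_j=\emptyset\}.
$$
This set is compact, convex and disjoint from $E_j$. Each point of $D$
belongs to $A_j$ for all large $j$.

By separation and compactness there are finitely many affine functions,
all negative on $A_j$, at least one of which is positive at each point
of $E_j$. Multiply them by a large constant and let $g_j$ be the sum of
their exponentials. Then $g_j\le2^{-j}$ on $A_j$ and $g_j\ge1$ on
$E_j$. Hence $1+\sum_jg_j$ is finite exactly on $D$, and Lemma
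\ref{data} applies.
\end{proof}

\section{Convex $F_\sigma$ sets: extreme points and edges}\label{s:edges}

Let
$$
\Sigma=\{x\in C:\ \dim F(x)\le1\},
$$
and fix a compact set $Z\subset\Sigma$. We prove that $Z\setminus D$ is
removable.

If $P$ is a compact metric space and $P_0\subset P$ is closed, the
\emph{shells} of $P_0$ in $P$ are the compact sets
$$
\Big\{x\in P:\ \frac1{m+1}\le\min\big(1,\dist(x,P_0)\big)\le\frac1m\Big\},
\qquad m\ge1,
$$
where $\dist(x,\emptyset)=\infty$. Their union is $P\setminus P_0$, and
a compact subset of $P\setminus P_0$ meets only finitely many of them.

\subsection{Extreme points}

\begin{proposition}\label{extreme}
The set of extreme points of $C$ that lie in $Z\setminus D$ is
removable.
\end{proposition}

\begin{proof}
Let $K\subset D$ be compact and non-empty. Take a Whitney cover of
$\R^d\setminus K$ by closed balls $B_i$, contained in open balls
$O_i\subset\R^d\setminus K$, such that each compact subset of
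$\R^d\setminus K$ meets only finitely many $O_i$. The family $(O_i)$ is
sparse by Lemma \ref{sparse}(ii). By Lemma \ref{sparse}(i) it suffices
to treat one pair $B\subset O$, and to cover the extreme points in
$Z\cap B$ by cuts whose second components are sparse and lie in $O$.

Put $G=\conv(C\setminus O)$, which contains $K$. If $x\in O$ is a
convex combination of points $y_i\in C\setminus O$, it is also a convex
combination of the points where the segments $[x,y_i]$ meet
$\partial O$. Thus $G=(C\setminus O)\cup\conv(C\cap\partial O)$ is
closed. No extreme point of $C$ in $O$ belongs to $G$. So the shells
$E_m$ of $Z\cap B\cap G$ in $Z\cap B$ cover all extreme points in
$Z\cap B$. For $0<\eta\le\infty$ let
$$
R^\eta=\{y\in C:\ 0<\dist(y,G)<\eta\}\subset O.
$$
Each $(E_m,R^\infty)$ is a cut. We claim that for fixed $\eta>0$ the
pair $(E_m,R^\eta)$ is a cut for all large $m$.

Suppose not, and consider the closed set
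$$
A=(C\setminus O)\cup\{y\in C:\ \dist(y,G)\ge\eta\},
$$
whose convex hull contains $D\setminus R^\eta$. Along a subsequence
there are $x_m\in E_m\cap\conv A$ with $x_m\to x\in Z\cap B\cap G$.
Since $\dim F(x_m)\le1$, we have $x_m\in[a_m,b_m]$ for some
$a_m,b_m\in A$. Since $x_m\notin G$, one endpoint, say $a_m$, lies in
$O$ and satisfies $\dist(a_m,G)\ge\eta$. We may assume that
$a_m\to a\in C\setminus G$.

Now $x\notin A$, so $|b_m-x_m|$ is bounded below for large $m$. Hence
$x_m+\sigma(x_m-a_m)\in[x_m,b_m]\subset C$ for some fixed $\sigma>0$.
In the limit $x+\sigma(x-a)\in C$, and therefore $a\in F(x)$. On the
other hand $F(x)$ lies on a line, and $x\in G\cap O$ lies between two
points of $F(x)\setminus O$. As $O$ is convex, all of $F(x)\cap O$ lies
between those two points. So $F(x)\subset G$, contradicting
$a\notin G$.

By the claim we can choose $\eta_m\in(0,\infty]$ with $\eta_m\to0$ such
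that every $(E_m,R^{\eta_m})$ is a cut. The family $(R^{\eta_m})$ is
sparse by Lemma \ref{sparse}(ii) with $Y=G$.
\end{proof}

\subsection{Points inside edges}

Fix a non-constant affine function $\psi\colon\R^d\to\R$ with rational
coefficients and an integer $M$. Let $\Gamma$ be the set of affine maps
$\gamma\colon\R\to\R^d$ such that
$$
\psi(\gamma(s))\equiv s,\qquad|\gamma'|\le M,\qquad
\gamma([-1,2])\subset C,\qquad\gamma([0,1])\cap Z\ne\emptyset.
$$
This is a compact subset of a Euclidean space, and so is
$P=\Gamma\times[0,1]$. Write
$$
\pi(\gamma,s)=\gamma(s),\qquad R(\gamma,s)=C\cap\gamma([s,\infty)),
\qquad R_\gamma=R(\gamma,0),
$$
and let $R(E)$ and $R_S$ denote the corresponding unions over
$E\subset P$ and $S\subset\Gamma$. A point $y$ of $R(\gamma,s)$ equals
$\gamma(\psi(y))$, so the relation $y\in R(\gamma,s)$ is closed. It
follows that $R_S$ is closed if $S$ is compact, and that
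$\{(\gamma,s):R(\gamma,s)\cap H\ne\emptyset\}$ is compact if $H$ is
compact.

For $\gamma\in\Gamma$ the set $C\cap\gamma(\R)$ has a point of
$Z\subset\Sigma$ in its relative interior, so it is a one-dimensional
face of $C$. If $R_\gamma$ is bounded, we call its endpoint other than
$\gamma(0)$ the \emph{tip} of $\gamma$. Every other point of $R_\gamma$
is in the relative interior of this face, and hence lies in no other
one-dimensional face. Therefore
\begin{equation}\label{tips}
\text{if $\gamma_1\ne\gamma_2$, then $R_{\gamma_1}$ and $R_{\gamma_2}$
can meet only at a common tip.}
\end{equation}
In particular $\pi$ is injective on $P$. Also,
\begin{equation}\label{raycut}
(\pi(E),R(E))\ \text{is a cut for every compact }E\subset P.
\end{equation}
Indeed, if $\gamma(s)$ is a convex combination with positive weights of
points of $D$, these points lie in $C\cap\gamma(\R)$, and one of them
must lie in $R(\gamma,s)$.

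A point of $D$ may be the tip of infinitely many $\gamma$. The next
lemma deals with this.

\begin{lemma}\label{rays}
Let $\Gamma_0\subset\Gamma$ be compact. There are countably many
compact sets $S\subset\Gamma\setminus\Gamma_0$ which cover all
$\gamma\in\Gamma\setminus\Gamma_0$ having no tip in $D$, and for which
the family $(R_S)$ is sparse.
\end{lemma}

\begin{proof}
First note that if $\Gamma'\subset\Gamma''\subset\Gamma$ are compact,
then a compact set $H$ disjoint from $R_{\Gamma'}$ meets $R_S$ for only
finitely many shells $S$ of $\Gamma'$ in $\Gamma''$. This is because
$\{\gamma\in\Gamma'':R_\gamma\cap H\ne\emptyset\}$ is compact and
misses $\Gamma'$.

Let $Y=R_{\Gamma_0}$, let $S_m$ be the shells of $\Gamma_0$ in
$\Gamma$, and set
$$
\Gamma_m=\{\gamma\in S_m:\ R_\gamma\cap Y\cap K_m\ne\emptyset\},
\qquad m\ge1.
$$
This set is compact. By \eqref{tips} it consists of the
$\gamma\in S_m$ that have a tip in $Y\cap K_m$. So the shells $S_{m,k}$
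of $\Gamma_m$ in $S_m$ have the required covering property.

Fix $m$. By \eqref{tips} again, no $R_{S_{m,k}}$ meets the closed set
$R_{\Gamma_m}$. The first paragraph and Lemma \ref{sparse}(ii) show
that $(R_{S_{m,k}})_k$ is sparse. The union of this family is
$U_m=R_{S_m\setminus\Gamma_m}$. It misses $Y\cap K_n$ when $m\ge n$,
and a compact set disjoint from $Y$ meets only finitely many $U_m$.
Thus $(U_m)$ is sparse too, and Lemma \ref{sparse}(i) completes the
proof.
\end{proof}

\begin{proposition}\label{edges}
The set $\{x\in Z\setminus D:\ \dim F(x)=1\}$ is removable.
\end{proposition}

\begin{proof}
Let $x$ be in this set. As $D$ is convex, one of the two closed half
lines from $x$ along $F(x)$ misses $D$. Choose $\psi$ with
$0<\psi(x)<1$, increasing steeply enough along that half line, and then
choose $M$ large. For these choices $x\in\pi(P^*)$, where
$$
P^*=\{(\gamma,s)\in P:\ R(\gamma,s)\cap D=\emptyset\}.
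$$
There are only countably many pairs $(\psi,M)$, so it suffices to prove
that $\pi(P^*)$ is removable.

Given a compact $K\subset D$, let
$P_0=\{(\gamma,s)\in P:R(\gamma,s)\cap K\ne\emptyset\}$, and let $P_n$
be the shells of $P_0$ in $P$. For $1\le i\le n$ apply Lemma \ref{rays}
to the compact set
$$
\Gamma_{n,i}=\{\gamma\in\Gamma:\ R(\gamma,i/n)\cap K_n\ne\emptyset\}
$$
to obtain sets $S_{n,i,j}$, and define
$$
E_{n,i,j}=P_n\cap\Big(S_{n,i,j}\times\Big[\frac{i-1}n,\frac in\Big]\Big).
$$
These compact sets cover $P^*$. Indeed, $(\gamma,s)\in P^*$ lies in
some $P_n$; if $(i-1)/n\le s\le i/n$, then $\gamma\notin\Gamma_{n,i}$;
and $\gamma$ has no tip in $D$. The sets $R(E_{n,i,j})$ miss $K$, and
for each fixed $n$ they form a sparse family. In view of \eqref{raycut}
and Lemma \ref{sparse}(i), it remains to show that the unions
$U_n=\bigcup_{i,j}R(E_{n,i,j})$ are sparse.

Suppose that $y\in K_N\cap U_n$ with $n\ge\max(N,2)$, say
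$y\in R(\gamma,s)$ with $(\gamma,s)\in E_{n,i,j}$. Since
$\gamma\notin\Gamma_{n,i}$, we have
$$
y=\gamma(s'),\qquad s\le s'<i/n\le s+1/n.
$$
So $(\gamma,s')$ belongs to $P\setminus P_0$ and is within $2/n$ of
$P_0$. As $\pi$ is injective, $y\notin\pi(P_0)$. Thus
$K_N\cap\pi(P_0)$ meets only finitely many $U_n$. The same is true of
any compact $H\subset K_N\setminus\pi(P_0)$, because $\pi^{-1}(H)$ is
at a positive distance from $P_0$. Now apply Lemma \ref{sparse}(ii)
with $Y=\pi(P_0)$.
\end{proof}

\section{Classification of regular sets}\label{s:class}

Propositions \ref{extreme} and \ref{edges}, with Lemma \ref{ideal}(ii),
show that
\begin{equation}\label{skeleton}
Z\setminus D\ \text{is removable for every closed set }Z\subset\Sigma.
\end{equation}
In three dimensions only countably many faces remain to be considered.

\begin{theorem}\label{three}
Let $D\subset\R^d$ with $d\le3$ or, more generally, let $D$ lie in an
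affine subspace of dimension at most three. The following are
equivalent.
\begin{itemize}
\item[\rm(i)] $D=\Reg(u_0)$ for some Radon measure $u_0\ge0$ with
$0<T(u_0)<\infty$.
\item[\rm(ii)] $D$ is a convex $F_\sigma$ set.
\item[\rm(iii)] For every $T>0$ there is a positive
$u_0\in C^\infty(\R^d)$ with $T(u_0)=T$ and $\Reg(u_0)=D$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by Lemma
\ref{necessary}. Assume (ii). If $D$ is empty, take
$u_0(y)=\e^{|y|^2/4T}$. Otherwise, by Proposition \ref{series}, we need
only show that $C\setminus D$ is removable. This set lies in the
relative boundary of $C$.

If $\dim C\le2$, the relative boundary is a closed subset of $\Sigma$,
and \eqref{skeleton} applies.

Let $\dim C=3$. The relative interiors of the two-dimensional faces are
pairwise disjoint open subsets of the relative boundary of $C$. Hence
there are only countably many such faces, and the rest of the relative
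boundary is a closed subset of $\Sigma$, to which \eqref{skeleton}
applies. Let $F$ be a two-dimensional face. If $F$ misses $D$, it is
removable by Lemma \ref{ideal}(i). If not, $D\cap F$ is a convex
$F_\sigma$ set of dimension at most two, so its whole complement is
removable for it, by the previous case and Lemma \ref{ideal}(i),(ii).
Then $F\setminus D$ is removable for $D$ by Lemma \ref{ideal}(iii).
Taking the countable union finishes the proof.
\end{proof}

The same argument gives a sufficient condition in every dimension.

\begin{theorem}\label{general}
Let $d\ge1$, let $D\subset\R^d$ be a convex $F_\sigma$ set, and let
$C=\overline D$. Suppose that $C\setminus D$ is covered by countably
many closed sets, each of which is disjoint from $D$, or contained in
$\Sigma$, or a face of $C$ of dimension at most three. Then statement
{\rm(iii)} of Theorem \ref{three} holds.

In particular, statements {\rm(i)--(iii)} are equivalent in every
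dimension if $D$ is a $G_\delta$ set, or if the relative boundary of
$C$ contains no non-degenerate solid triangle.
\end{theorem}

\begin{proof}
We may assume that $D\ne\emptyset$. For each of the three kinds of
closed set, the part outside $D$ is removable. For the first this is
Lemma \ref{ideal}(i), and for the second it is \eqref{skeleton}. A face
$F$ is handled as in the previous proof, since we have now shown that
the complement of a non-empty convex $F_\sigma$ set of dimension at
most three is removable for that set. So Proposition \ref{series}
applies.

If $D$ is $G_\delta$, then $C\setminus D$ is $F_\sigma$. If the
relative boundary contains no triangle, it is a closed subset of
$\Sigma$.
\end{proof}

A countable intersection of open and closed half spaces is $G_\delta$,
so it is a regular set if and only if it is $F_\sigma$. This settles
the point raised by Example \ref{notFsigma}. The following examples
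include sets that are not such intersections.

\begin{example}
Every convex semialgebraic subset of $\R^d$ is a regular set. One
instance is an open half plane together with a single point of its
boundary.
\end{example}

Indeed, a semialgebraic set and its complement are finite unions of
locally closed sets, so both are $F_\sigma$.

\begin{example}
Let $S$ be any subset of the unit sphere of $\R^d$. Then
$\{|x|<1\}\cup S$ is a regular set if and only if $S$ is $F_\sigma$.
\end{example}

\begin{example}
On each generator of the boundary of the open cylinder
$\{x_1^2+x_2^2<1\}\subset\R^3$ choose an interval of any type, possibly
empty. The cylinder together with these intervals is a regular set if
and only if the union of the intervals is $F_\sigma$.
\end{example}

\section{Forced regular points when $d\ge4$}\label{s:four}

We now build a convex $F_\sigma$ set in $\R^4$ that is not regular. It
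is the convex hull of countably many compact families of
quadrilaterals. If $L$ is finite on one family, Baire's theorem
controls the tails of the series in Lemma \ref{necessary} at the ends
of one diagonal, on an open part of that family. Convexity then
controls $L$ on a segment joining vertices of two \emph{different}
quadrilaterals. We make this segment a diagonal of a quadrilateral in a
new family, and repeat the argument with its other diagonal. The
centres converge to a point that lies outside the set, but at which $L$
is finite.

\subsection{Construction of the set}

A \emph{cell} $c$ consists of a non-degenerate planar convex
quadrilateral in $\R^4$, with diagonals $[p(c),w(c)]$ and
$[v^-(c),v^+(c)]$, together with a non-constant affine function $h_c$
that vanishes on its plane $\Pi(c)$. The diagonals cross at the
\emph{centre} $z(c)$. The distance between two cells is the largest
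distance between corresponding vertices or centres.

A \emph{configuration} is a list $\F_0,\dots,\F_n$ of disjoint,
non-empty, finite families of cells with the following properties.
\begin{itemize}
\item[(C1)] All $c\in\F_r$ have the same vertex $p(c)=p_r$. The points
$p_0$, $w(c)$ for $c\in\F_0$, and $v^\pm(c)$ for all cells $c$, are
pairwise distinct.
\item[(C2)] For each $r\ge1$ there are an index $r^-<r$ and a cell
$c_r\in\F_{r^-}$ with $p_r=v^-(c_r)$. Each $c\in\F_r$ has a
\emph{parent} $\hat c\in\F_{r^-}$ such that $w(c)=v^+(\hat c)$, and
this is the only common point of $\Pi(c)$ and $\Pi(\hat c)$. Different
cells have different parents.
\item[(C3)] For each cell $c$, the function $h_c$ is positive at every
vertex of the configuration that is not a vertex of $c$.
\end{itemize}
It follows from (C1) and (C2) that, for distinct cells $b\in\F_q$ and
$c\in\F_r$,
\begin{equation}\label{fresh}
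q\le r\quad\Longrightarrow\quad v^\pm(c)\text{ are not vertices of }b.
\end{equation}
The \emph{ancestors} of a cell are its parent, the parent of its
parent, and so on down to $\F_0$. The next lemma is proved in Appendix
\ref{s:app}.

\begin{lemma}\label{grow}
Let $\F_0,\dots,\F_{n-1}$ be a configuration, $c\in\F_s$ and
$\delta>0$. One obtains a larger configuration by adding suitable cells
as follows.
\begin{itemize}
\item[\rm(i)] For each $b$ that is $c$ or an ancestor of $c$, a copy
$\tilde b$ within distance $\delta$ of $b$ is added to the family of
$b$. If $b\notin\F_0$, the parent of $\tilde b$ is the copy of
$\hat b$.
\item[\rm(ii)] A family $\F_n=\{e\}$ is added, with $n^-=s$, $c_n=c$
and $\hat e=\tilde c$. The points $z(e)$ and $v^\pm(e)$ are within
$\delta$ of $z(c)$.
\end{itemize}
\end{lemma}

Start with $\F_0$ consisting of one cell. At step $n\ge1$ apply Lemma
\ref{grow} to a cell $c_n$ with $\delta=\delta_n$, and call the first
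cell of the new family $e_n$. We proceed in rounds, each of which
treats every cell that existed when the round began. In this way every
cell equals $c_n$ for infinitely many $n$.

Let $m_n>0$ be the least value of $h_{e_n}$ at the vertices present
after step $n$, other than those of $e_n$. We take $\delta_1=1$, and
after step $n$ we choose $\delta_{n+1}>0$ such that
\begin{equation}\label{deltas}
2\delta_{n+1}\le\delta_n,\qquad4\delta_{n+1}|\nabla h_{e_n}|<m_n.
\end{equation}

From now on $\F_r$ denotes the family obtained after all the steps. For
$n\ge r$, each of its cells comes from one present after step $n$ by
copying at distinct later steps. In this process the cell, and its
parent if it has one, move by at most
\begin{equation}\label{drift}
\sum_{k>n}\delta_k\le2\delta_{n+1}\le\delta_n.
\end{equation}
Taking $n=r\ge1$ we obtain
\begin{equation}\label{close}
\dist(\hat e,c_r)\le2\delta_r\quad\text{and}\quad
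|z(e)-z(c_r)|\le2\delta_r\qquad\text{for all }e\in\F_r.
\end{equation}

Let $V_r$ be the closure of the set of vertices of the cells in $\F_r$,
and define
$$
D_*=\bigcup_{N\ge0}\conv(V_0\cup\dots\cup V_N).
$$
Each vertex added at step $n$ is within $\delta_n$ of the convex hull
of the earlier ones. So $D_*$ is bounded, and it is an increasing union
of compact convex sets. It has interior points, since a cell and its
parent span $\R^4$.

\subsection{Propagation of bounds}

\begin{lemma}\label{baire}
Let $L=\sum_kf_k$, where the $f_k\colon\R^4\to[0,\infty)$ are convex,
and suppose that $L<\infty$ on $D_*$. For every $s\ge0$ and $\eta>0$
there is an $r$ with $r^-=s$ such that
$$
L(z(e))\le L(z(c_r))+\eta\qquad\text{for all }e\in\F_r.
$$
\end{lemma}

\begin{proof}
The partial sum $L_N=\sum_{k\le N}f_k$ is continuous. The tail
$L^N=\sum_{k>N}f_k$ is convex and lower semicontinuous, and tends to
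zero at each point of $D_*$ as $N\to\infty$. Let
$X\subset V_s\times V_s$ be the closure of
$\{(v^-(c),v^+(c)):c\in\F_s\}$. This compact set is covered by the
closed sets
$$
\{(x,y)\in X:\ L^N(x)\le\eta/2,\ L^N(y)\le\eta/2\},\qquad N\ge1.
$$
By Baire's theorem one of them has interior in $X$. So there are $N$,
$c\in\F_s$ and $\rho>0$ such that $L^N(v^\pm(b))\le\eta/2$ for every
$b\in\F_s$ within $\rho$ of $c$. Decreasing $\rho$, we may also assume
that $L_N\le L_N(z(c))+\eta/2$ within distance $\rho$ of $z(c)$.

Choose $r$ with $c_r=c$ and $2\delta_r<\rho$, and let $e\in\F_r$. By
(C2), $z(e)$ lies on the segment $[v^-(c),v^+(\hat e)]$. Then
\eqref{close} and convexity give $L^N(z(e))\le\eta/2$. Also by
\eqref{close}, $L_N(z(e))\le L(z(c))+\eta/2$. Adding the two bounds
proves the lemma.
\end{proof}

\begin{theorem}\label{four}
Let $d\ge4$. The set $D=D_*\times[0,1]^{d-4}$ is a bounded convex
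$F_\sigma$ set with non-empty interior, but it is not a regular set.
That is, if $u_0\ge0$, $0<T(u_0)<\infty$ and $D\subset\Reg(u_0)$, then
$\Reg(u_0)$ contains a point outside $D$.
\end{theorem}

\begin{proof}
Restrict the function \eqref{L} to $\R^4\times\{0\}$. By Lemma
\ref{necessary} it satisfies the hypotheses of Lemma \ref{baire}. We
will find $x\in\R^4\setminus D_*$ with $L(x)<\infty$.

\medskip\noindent{\it Step 1.} Put $s_0=0$, and let $s_{i+1}>s_i$ be
given by Lemma \ref{baire} with $s=s_i$ and $\eta=2^{-i}$. Set
$M_i=\sup\{L(z(e)):e\in\F_{s_i}\}$. Then $M_1<\infty$, because
$z(c_{s_1})\in D_*$, and $M_{i+1}\le M_i+2^{-i}$. So $L$ is bounded on
the sequence $z_i=z(e_{s_i})$, $i\ge1$.

The cell $c_{s_{i+1}}$ comes from $e_{s_i}$ by copying at distinct
steps strictly between $s_i$ and $s_{i+1}$. With Lemma \ref{grow}(ii)
this gives
$$
|z_{i+1}-z_i|\le\sum_{s_i<k\le s_{i+1}}\delta_k.
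$$
Hence $z_i$ converges to a point $x$ with
$|x-z_i|\le2\delta_{s_i+1}$. By lower semicontinuity, $L(x)<\infty$.

\medskip\noindent{\it Step 2.} Given $N$, choose $i$ with $s_{i-1}>N$,
and write $n=s_i$ and $h=h_{e_n}$. Since $h(z_i)=0$, \eqref{deltas}
gives $h(x)<m_n/2$.

Each vertex of $e_n$ has the form $v^\pm(c)$ with
$c\in\F_{s_{i-1}}\cup\F_n$. By \eqref{fresh}, none of them is a vertex
of a cell in $\F_0,\dots,\F_N$. Thus $h\ge m_n$ at the vertices of all
the cells that these families contain after step $n$. By \eqref{drift}
and \eqref{deltas},
$$
h\ge m_n-2\delta_{n+1}|\nabla h|>m_n/2
\qquad\text{on }\conv(V_0\cup\dots\cup V_N).
$$
So $x$ is not in this convex hull. As $N$ was arbitrary, $x\notin D_*$.
\end{proof}

\section{Extension to Laplace transforms}\label{s:other}

For a non-negative Radon measure $\mu$ on $\R^d$ let
$$
\Theta(\mu)=\Big\{x:\ \int_{\R^d}\e^{\langle x,y\rangle}\,\dd\mu(y)<\infty\Big\}
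$$
be the natural parameter space of the exponential family that it
generates. With $T=1/2$, formula \eqref{L} shows that each set realised
in Section \ref{s:class} equals $\Theta(\mu)$ for some $\mu$ with a
smooth positive density. Conversely, the proof of Theorem \ref{four}
uses only the decomposition in Lemma \ref{necessary}, which is valid
for every $\mu$. So the sets $\Theta(\mu)$ exhaust the convex
$F_\sigma$ subsets of $\R^d$ if and only if $d\le3$. After normalising
$\mu$, we see that for $d\le3$ the domains of moment generating
functions of random vectors are exactly the convex $F_\sigma$ sets that
contain the origin.

For $d\ge4$, Proposition \ref{series} gives a geometric condition that
is sufficient for a convex $F_\sigma$ set to be regular. We do not know
whether it is also necessary.

\appendix

\section{Enlarging a configuration}\label{s:app}

\begin{proof}[Proof of Lemma \ref{grow}]
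We refer to $c$ and its ancestors as the \emph{chain}. The new cells
depend on a small parameter $\eps>0$, and all limits below are taken as
$\eps\to0$.

\medskip\noindent{\it Step 1. The copies.} For each $b$ in the chain
choose affine coordinates $(x_1,x_2,y_1,y_2)$ with origin $p(b)$ such
that
\begin{itemize}
\item $\Pi(b)=\{y_1=y_2=0\}$ and $h_b=y_2$;
\item $x_1>0$ at $w(b)$ and at $v^\pm(b)$;
\item $x_2(v^+(b))<0=x_2(w(b))<x_2(v^-(b))$.
\end{itemize}
In these coordinates define
\begin{align*}
\Pi(\tilde b)&=\{y_1=\eps x_1,\ y_2=\eps^2x_1+\eps^3x_2\},\\
h_{\tilde b}&=y_2-2\eps y_1+\eps^2x_1-\eps^3x_2.
\end{align*}
Then $h_{\tilde b}$ vanishes on $\Pi(\tilde b)$ and tends to $h_b$.
Moreover
\begin{equation}\label{twist}
h_b=\eps^2(x_1+\eps x_2)\ \text{ on }\Pi(\tilde b),\qquad
h_{\tilde b}=\eps^2(x_1-\eps x_2)\ \text{ on }\Pi(b).
\end{equation}

Put $p(\tilde b)=p(b)$. If $a$ is the parent of $b$, the planes
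$\Pi(a)$ and $\Pi(b)$ are transversal by (C2). So for small $\eps$ the
planes $\Pi(\tilde a)$ and $\Pi(\tilde b)$ meet in exactly one point,
which tends to $w(b)$. We take this point as
$w(\tilde b)=v^+(\tilde a)$ and call it a \emph{linking} vertex.

The remaining new vertices are called \emph{free}. They are all the
$v^-(\tilde b)$, the vertex $v^+(\tilde c)$, and $w(\tilde b)$ for the
member $b$ of the chain in $\F_0$. Fix $\tau\in(0,1)$ such that $\tau$
times the diameter of each quadrilateral in the chain is less than
$\delta/2$. The free vertex corresponding to a vertex $v$ of $b$ is
defined as the orthogonal projection of $(1-\tau)v+\tau z(b)$ onto
$\Pi(\tilde b)$.

The four vertices of $\tilde b$ tend to those of a non-degenerate
convex quadrilateral with centre $z(b)$. Hence, for small $\eps$,
$\tilde b$ is a cell within $\delta$ of $b$.

\medskip\noindent{\it Step 2. The copies preserve {\rm(C1)--(C3)}.}
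Property (C2) holds by construction. For an old or new vertex $v$ let
$v^0$ be its limit. We claim that for every old cell $b$
\begin{equation}\label{strict}
h_b(v^0)>0\quad\text{unless $v$ is one of the vertices of $b$ or of its
copy.}
\end{equation}
For an old vertex this is (C3). The limit of a linking vertex is, by
(C1) and (C2), a vertex of only the two cells whose copies it links, so
(C3) applies again. The limit of a free vertex of $\tilde a$ lies in
the relative interior of the quadrilateral of $a$. If $h_b$ vanished
there, (C3) would force $a$ and $b$ to have the same four vertices, and
then $a=b$ by \eqref{fresh}. This proves \eqref{strict}.

By \eqref{strict} and continuity, (C3) remains to be checked only for
$h_b$ at the vertices of $\tilde b$, and for $h_{\tilde b}$ at the
vertices of $b$, leaving out the shared vertex $p(b)$. At these points
$x_1$ has a positive limit and $x_2$ is bounded. So \eqref{twist} gives
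the required inequalities for small $\eps$.

For (C1), the preceding description shows that the new vertices have
pairwise distinct limits, and that the limit of a free vertex is not an
old vertex. A linking vertex $w(\tilde b)$ differs from its limit
$w(b)$, because $h_b(w(\tilde b))>0$. So for small $\eps$ the new
vertices differ from each other and from the old ones.

\medskip\noindent{\it Step 3. A supporting function for the new
diagonal.} Use the coordinates attached to $c$, and write
$$
p^*=v^-(c),\qquad w^*=v^+(\tilde c),\qquad
\alpha=x_2(p^*),\qquad\beta=x_2(w^*).
$$
Here $\alpha>0$ and $\beta$ has a negative limit. So
$\theta=\beta/(\beta-\alpha)$ lies in $(0,1)$ for small $\eps$, and
$\theta\alpha=-(1-\theta)\beta$. The affine function
$$
g=y_2-\eps y_1+\eps^3\theta(\alpha-x_2)
$$
tends to $h_c$ and satisfies
$$
g=\eps^3\theta(\alpha-x_2)\ \text{ on }\Pi(c),\qquad
g=\eps^3(1-\theta)(x_2-\beta)\ \text{ on }\Pi(\tilde c).
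$$
It vanishes at $p^*$ and $w^*$. It is positive at the other three
vertices of $c$, where $x_2\le0$. For small $\eps$ it is positive at
the other three vertices of $\tilde c$, where $x_2$ has a non-negative
limit, and at all remaining vertices by \eqref{strict}.

The point $z(c)$ lies strictly between $p^*$ and the limit of $w^*$. So
for small $\eps$ the open segment $(p^*,w^*)$ contains a point $z^*$
with $|z^*-z(c)|<\delta/2$. We now fix $\eps$.

\medskip\noindent{\it Step 4. The new cell.} Since
$h_{\tilde c}(p^*)>0$, the plane $\Pi(\tilde c)$ and the point $p^*$
span a hyperplane $H$. Both $H$ and $\{g=0\}$ contain $p^*$, and they
are different because $g$ is not constant on $\Pi(\tilde c)$. Choose a
vector $\xi$ parallel to $\{g=0\}$ but not to $H$, with
$|\xi|<\delta/2$, and define
$$
p(e)=p^*,\qquad w(e)=w^*,\qquad v^\pm(e)=z^*\pm\xi,\qquad h_e=g.
$$
This is a cell with centre $z^*$. Its plane meets $H$ in the line
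through $p^*$ and $w^*$, and therefore meets $\Pi(\tilde c)$ only at
$w^*$. No other cell has parent $\tilde c$, so (C2) holds.

Among the functions $h_b$ with $b\ne e$, only $h_{\tilde c}$ vanishes
at $w^*$, and this one is positive at $p^*$. Thus all of them are
positive at $z^*$, and so at $v^\pm(e)$ if $\xi$ is short enough. In
particular $v^\pm(e)$ are not vertices of any other cell. Together with
Step 3 this gives (C1) and (C3).
\end{proof}

\end{document}
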